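\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\R{{\bf R}}
\def\n#1{{\left\|{#1}\right\|}}
\def\abs#1{{\left|{#1}\right|}}
\def\jp#1{{\left\langle{#1}\right\rangle}}
\def\Re{\operatorname{Re}}

\title[Critical smoothing from the trace theorem]
{Critical smoothing for Schr\"odinger equations
\\
from the ordinary trace theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $n\geq2$, and let $u=e^{it\triangle}\varphi$ be a solution of the free
Schr\"odinger equation. A global smoothing estimate is an inequality
\begin{equation}\label{GSP}
\n{\sigma(X,D)u}_{L^2(\R_t\times\R^n_x)}\leq C\n{\varphi}_{L^2(\R^n)},
\end{equation}
where
\[
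\sigma(X,D)f(x)=(2\pi)^{-n}\int_{\R^n}e^{ix\cdot\xi}\sigma(x,\xi)
\widehat f(\xi)\,d\xi .
\]
By the work of Kato and Yajima \cite{KY} and Sugimoto \cite{Su1}, it holds
for $\sigma(x,\xi)=|x|^{\alpha-1}|\xi|^\alpha$ when $1-n/2<\alpha<1/2$.
It fails at $\alpha=1/2$ (Watanabe \cite{W}). Ruzhansky and Sugimoto
\cite{RS1} discovered that symbols of this critical homogeneity do satisfy
\eqref{GSP} if they vanish along the classical trajectories through the
origin. This paper gives a short and elementary proof of their theorem.

To state it, let $p\in C^\infty(\R^n\setminus0)$ satisfy $p>0$ and
$p(\lambda\xi)=\lambda p(\xi)$ for $\lambda>0$. For $m>0$, consider
\begin{equation}\label{eq}
\left\{
\begin{aligned}
(i\partial_t-p(D)^m)\,u(t,x)&=0,\\
u(0,x)&=\varphi(x)\in L^2(\R^n),
\end{aligned}
\right.
\end{equation}
and put
\[
\Sigma=\{\xi;\,p(\xi)=1\},\qquad
\Gamma_p=\{(\lambda\nabla p(\xi),\xi);\,\xi\neq0,\ \lambda\in\R\}.
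\]
As in \cite{RS1}, $\sigma(x,\xi)\sim|x|^a|\xi|^b$ means that $\sigma$ is
smooth on $(\R^n\setminus0)^2$ and that
$\sigma(rx,\rho\xi)=r^a\rho^b\sigma(x,\xi)$ for $r,\rho>0$.

\begin{thm}\label{main}
Let $n\geq2$, $m>0$ and $\sigma(x,\xi)\sim|x|^{-1/2}|\xi|^{(m-1)/2}$.
If the structure condition
\begin{equation}\label{str}
\sigma(x,\xi)=0\quad\text{for all $(x,\xi)\in\Gamma_p$ with $x\neq0$}
\end{equation}
holds, then so does \eqref{GSP}, for every solution $u$ of \eqref{eq}.
\end{thm}

The main theorem of Ruzhansky and Sugimoto \cite[Theorem 1.1]{RS1} is the
case $m=2$, under the further hypothesis that $\Sigma$ has non-vanishing
Gaussian curvature. We shall not need that hypothesis.

Their proof goes through a uniform resolvent estimate. They use the dual
hypersurface of $\Sigma$ and a global calculus of Fourier integral operators
to dominate $\sigma(X,D)$ by operators commuting with $p(D)$, and prove a
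limiting absorption principle for those operators. The argument also calls
on weighted inequalities of Hardy--Littlewood, Stein--Weiss and
Kurtz--Wheeden, and on a resolvent estimate of Sugimoto--Tsujimoto.
The later extension \cite{RS2} follows the same route, and we know of no
other proof.

Our proof rests on one observation. For $\xi\in\Sigma$, condition
\eqref{str} allows us to divide $\sigma(x,\xi)$ by the component of $x$
tangent to $\Sigma$ at $\xi$, and the quotient has order $-3/2$ in $x$.
Multiplying $e^{ix\cdot\xi}$ by this component amounts to differentiating it
along $\Sigma$. So in place of the trace theorem
$H^{1/2}(\R^n)\to L^2(\Sigma)$, which is false, we need only the trace
theorem $H^{3/2}(\R^n)\to H^1(\Sigma)$, which is classical and is not an
endpoint result. We prove it too. Apart from calculus, we take for granted
only Plancherel's theorem, Young's convolution inequality and the three
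lines theorem.

Several ingredients come from earlier work. The passage from traces to
smoothing is standard; see Ben-Artzi and Klainerman \cite{BK}, and Chihara
\cite{Ch}, who obtains non-critical estimates without curvature.
Ruzhansky and Sugimoto \cite{RS3} use it in the opposite direction, deducing
critical trace estimates from \cite{RS1}. The gain of angular regularity goes
back to Hoshiro \cite{Ho} and Sugimoto \cite{Su2}. Closest to our approach is
the paper of Fang and Wang \cite{FW}, where this gain is derived from the
trace theorem on the sphere. Finally, division of the symbol by Taylor's
formula occurs in \cite[Proposition 3.3]{RS1}, after a canonical
transformation and a change of variables. What we add is that the division
can be done directly on $\Sigma$, where it reduces a general symbol to the
ordinary trace theorem.

Section 2 contains two standard facts about Sobolev spaces. In Section 3 we
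carry out the division, and in Section 4 we prove Theorem \ref{main}.
Section 5, which is not part of the proof, treats wave equations and shows
that \eqref{str} is also necessary.

We close with notation. Euler's identity $\xi\cdot\nabla p=p$ shows that
$\nabla p\neq0$, so $\Sigma$ is a smooth compact hypersurface. It bounds the
domain $U=\{\rho\omega;\,0\leq\rho<1,\ \omega\in\Sigma\}$. We give $\Sigma$
the measure $d\mu=dS/|\nabla p|$, where $dS$ is surface measure, so that
\begin{equation}\label{polar}
d\xi=\rho^{n-1}\,d\rho\,d\mu(\omega)
\qquad(\xi=\rho\omega,\ \rho>0,\ \omega\in\Sigma).
\end{equation}
We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$,
$\jp{x}=(1+|x|^2)^{1/2}$ and $\n{F}_{H^s}=\n{\jp{D}^sF}_{L^2(\R^n)}$.
Constants $C$ are independent of the functions being estimated.

\section{Sobolev estimates}
The first lemma is the classical trace theorem of order $3/2$
(see \cite[Chapter 1]{LM}). We prove it by an identity of Rellich type.

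\begin{lem}\label{trace}
Let $V$ be a smooth real vector field on $\R^n$ which is tangent to $\Sigma$.
Then, for $F\in\mathcal S(\R^n)$,
\[
\n{F}_{L^2(\Sigma)}+\n{VF}_{L^2(\Sigma)}\leq C\n{F}_{H^{3/2}}.
\]
\end{lem}

\begin{proof}
Put $N=\xi\cdot\nabla$. For smooth $G$, integrating
$\partial_\rho(\rho^n|G(\rho\omega)|^2)$ over $(0,1)\times\Sigma$ and using
\eqref{polar} gives
\[
\n{G}_{L^2(\Sigma)}^2
=\int_U\left(n|G|^2+2\Re(\overline G\,NG)\right)d\xi .
\]
With $G=F$ we get $\n{F}_{L^2(\Sigma)}\leq C\n{F}_{H^1}$. With $G=VF$,
since $NV-VN$ has order one, we get
\[
\n{VF}_{L^2(\Sigma)}^2\leq C\n{F}_{H^1}^2+2|B(F,\overline F)|,
\]
where $B$ is the bilinear form
\[
B(F,G)=\int_U(VNF)(VG)\,d\xi
=-\int_U(NF)\,(V+\operatorname{div}V)VG\,d\xi .
\]
This integration by parts has no boundary term, because $V$ is tangent to
$\Sigma$. The two expressions for $B$ give, respectively,
\[
|B(F,G)|\leq C\n{F}_{H^2}\n{G}_{H^1},\qquad
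|B(F,G)|\leq C\n{F}_{H^1}\n{G}_{H^2}.
\]
Hence the entire function $z\mapsto B(\jp{D}^{-z}F,\jp{D}^{z}\overline F)$,
which is bounded on the strip $|\Re z|\leq1/2$, has modulus at most
$C\n{F}_{H^{3/2}}^2$ on both edges. By the three lines theorem, the same
bound holds at $z=0$.
\end{proof}

For a symbol $b$ and a compactly supported $f\in L^2(\R^n)$, we write
\[
T_bf(\xi)=\int_{\R^n}e^{ix\cdot\xi}b(x,\xi)f(x)\,dx .
\]
The second lemma concerns symbols of the form
\begin{equation}\label{form}
b(x,\xi)=|x|^{-3/2}c(x/|x|,\xi),\qquad c\in C_0^\infty(S^{n-1}\times\R^n).
\end{equation}

\begin{lem}\label{gain}
Let $b$ be of the form \eqref{form}, and let $f\in L^2(\R^n)$ have compact
support in $\{|x|\geq1\}$. Then $T_bf\in C_0^\infty(\R^n)$ and
\[
\n{T_bf}_{H^{3/2}}\leq C\n{f}_{L^2(\R^n)}.
\]
\end{lem}

\begin{proof}
The first assertion follows by differentiating under the integral sign.
Let $\widehat c$ be the Fourier transform of $c$ in its second variable. Then
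\[
\widehat{T_bf}(y)=\int|x|^{-3/2}\,\widehat c\,(x/|x|,y-x)f(x)\,dx,
\qquad|\widehat c\,(\theta,z)|\leq C\jp{z}^{-n-2}.
\]
Since $\jp{y}\leq2|x|\jp{y-x}$ for $|x|\geq1$, it follows that
\[
\jp{y}^{3/2}|\widehat{T_bf}(y)|\leq C\int\jp{y-x}^{-n-1/2}|f(x)|\,dx .
\]
Young's inequality and Plancherel's theorem finish the proof.
\end{proof}

\section{Tangential structure}
Fix a real $\chi\in C_0^\infty((0,\infty))$ with $\chi(1)=1$, and set
\[
\nu(\xi)=\chi(p(\xi))\frac{\nabla p(\xi)}{|\nabla p(\xi)|},\qquad
P_\xi x=x-(x\cdot\nu(\xi))\,\nu(\xi).
\]
Thus $\nu$ is smooth on $\R^n$, and for $\xi\in\Sigma$ the map $P_\xi$ is the
orthogonal projection onto the tangent space of $\Sigma$. The vector fields
\[
V_j=\partial_{\xi_j}-\nu_j(\xi)\,\nu(\xi)\cdot\nabla_\xi
\qquad(1\leq j\leq n)
\]
are therefore tangent to $\Sigma$, and
$V_je^{ix\cdot\xi}=i(P_\xi x)_j\,e^{ix\cdot\xi}$.
The next identity is the only place where the structure condition is used.

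\begin{prop}\label{div}
Let $\sigma$ be as in Theorem \ref{main}, satisfying \eqref{str}. There are
symbols $b_0,\ldots,b_n$ of the form \eqref{form} such that, for $x\neq0$ and
$\xi\in\Sigma$,
\begin{equation}\label{key}
e^{ix\cdot\xi}\sigma(x,\xi)=e^{ix\cdot\xi}b_0(x,\xi)
+\sum_{j=1}^nV_j\left(e^{ix\cdot\xi}b_j(x,\xi)\right).
\end{equation}
\end{prop}

\begin{proof}
The function $\tau(z,\xi)=\chi(|z|)\chi(p(\xi))\sigma(z,\xi)$ belongs to
$C_0^\infty(\R^{2n})$. Writing $\theta=x/|x|$, we define
\[
b_j(x,\xi)=-i|x|^{-3/2}\int_0^1
(\partial_{z_j}\tau)(\theta-sP_\xi\theta,\xi)\,ds\qquad(1\leq j\leq n)
\]
and $b_0=-\sum_{j=1}^nV_jb_j$. All of these have the form \eqref{form}.

Let $\xi\in\Sigma$. By \eqref{str}, $\tau(\cdot,\xi)$ vanishes on the whole
line $\R\nu(\xi)$, which contains $\theta-P_\xi\theta$. The fundamental
theorem of calculus then gives
\[
i\sum_{j=1}^n(P_\xi x)_j\,b_j(x,\xi)
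=|x|^{-1/2}\left(\tau(\theta,\xi)-\tau(\theta-P_\xi\theta,\xi)\right)
=\sigma(x,\xi).
\]
In other words $e^{ix\cdot\xi}\sigma=\sum_{j=1}^nb_jV_je^{ix\cdot\xi}$,
and \eqref{key} follows from the product rule.
\end{proof}

\section{Fourier restriction}
We can now prove the estimate at a fixed energy. For $g\in L^2(\Sigma)$, put
\[
Eg(x)=\int_\Sigma e^{ix\cdot\omega}\sigma(x,\omega)g(\omega)\,d\mu(\omega)
\qquad(x\neq0).
\]

\begin{prop}\label{ext}
Under the assumptions of Theorem \ref{main},
\[
\n{Eg}_{L^2(\R^n)}\leq C\n{g}_{L^2(\Sigma)}.
\]
\end{prop}

\begin{proof}
Since $\int f\,Eg\,dx=\int_\Sigma g\,T_\sigma f\,d\mu$, it is enough to prove
\begin{equation}\label{res}
\n{T_\sigma f}_{L^2(\Sigma)}\leq C\n{f}_{L^2(\R^n)}
\end{equation}
for compactly supported $f\in L^2(\R^n)$. We split $f$ along the unit sphere.

If $f$ is supported in $\{|x|\leq1\}$, then \eqref{res} follows from the
Cauchy--Schwarz inequality. Indeed $|\sigma(x,\omega)|\leq C|x|^{-1/2}$ for
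$\omega\in\Sigma$, and $|x|^{-1/2}$ is square integrable on the unit ball
because $n\geq2$.

If $f$ is supported in $\{|x|\geq1\}$, we integrate \eqref{key} against $f$
and obtain
\[
T_\sigma f=T_{b_0}f+\sum_{j=1}^nV_jT_{b_j}f\quad\text{on $\Sigma$}.
\]
Lemmas \ref{trace} and \ref{gain} now give
\[
\n{T_\sigma f}_{L^2(\Sigma)}\leq C\sum_{j=0}^n\n{T_{b_j}f}_{H^{3/2}}
\leq C\n{f}_{L^2(\R^n)}.\qedhere
\]
\end{proof}

It remains to integrate over all energies.

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\widehat\varphi\in C_0^\infty(\R^n\setminus0)$, and put
$g_\rho(\omega)=\widehat\varphi(\rho\omega)$. By homogeneity,
$\sigma(x,\rho\omega)=\rho^{m/2}\sigma(\rho x,\omega)$. Hence, by
\eqref{polar},
\[
\sigma(X,D)u(t,x)=(2\pi)^{-n}\int_0^\infty
e^{-it\rho^m}\rho^{n-1+m/2}(Eg_\rho)(\rho x)\,d\rho .
\]
Plancherel's theorem, with $\rho^m$ as the variable dual to $t$, reads
\[
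\int_\R\abs{\int_0^\infty e^{-it\rho^m}h(\rho)\,d\rho}^2dt
=\frac{2\pi}{m}\int_0^\infty|h(\rho)|^2\rho^{1-m}\,d\rho .
\]
We apply it for each $x\neq0$ and integrate in $x$. By Proposition \ref{ext},
\begin{align*}
\n{\sigma(X,D)u}_{L^2(\R_t\times\R^n_x)}^2
&=\frac{(2\pi)^{1-2n}}{m}\int_0^\infty
\n{Eg_\rho}_{L^2(\R^n)}^2\,\rho^{n-1}\,d\rho\\
&\leq C\int_0^\infty\n{g_\rho}_{L^2(\Sigma)}^2\,\rho^{n-1}\,d\rho
=C\n{\widehat\varphi}_{L^2(\R^n)}^2 .
\end{align*}

This is \eqref{GSP} for a dense set of data. It extends to all
$\varphi\in L^2(\R^n)$, because $\sigma(X,D)$ is continuous from $L^2(\R^n)$
to $\mathcal D'(\R^n\setminus0)$. To see this, let
$f\in C_0^\infty(\R^n\setminus0)$. The pairing of $\sigma(X,D)\varphi$ with
$f$ is $(2\pi)^{-n}\int\widehat\varphi\,T_\sigma f\,d\xi$, and
$T_\sigma f\in L^2(\R^n)$, since integration by parts in $x$ gives
$T_\sigma f(\xi)=O(|\xi|^{(m-1)/2}\jp{\xi}^{-k})$ for every $k$.
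\end{proof}

\section{Concluding remarks}
Our argument bypasses the resolvent estimate \cite[Corollary 4.2]{RS1}, which
is of independent interest, and does not reprove it. It does recover the
other smoothing theorems of that paper, again without curvature.
Theorem \ref{main} contains \cite[Theorem 5.2]{RS1}, where $m$ is an integer,
and the case $m=1$ gives the result on wave equations
\cite[Theorem 5.1]{RS1}:

\begin{cor}
Let $n\geq2$, and let $\sigma(x,\xi)\sim|x|^{-1/2}|\xi|^0$ satisfy
\eqref{str}. If $(\partial_t^2+p(D)^2)w=0$ with $w(0)=\varphi$ and
$\partial_tw(0)=\psi$, then
\[
\n{\sigma(X,D)w}_{L^2(\R_t\times\R^n_x)}
\leq C\left(\n{\varphi}_{L^2(\R^n)}+\n{|D|^{-1}\psi}_{L^2(\R^n)}\right).
\]
\end{cor}

\begin{proof}
We have $w=e^{-itp(D)}\varphi_++e^{itp(D)}\varphi_-$, where
$2\varphi_\pm=\varphi\pm ip(D)^{-1}\psi$. Apply Theorem \ref{main} to each
term, reversing time in the second.
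\end{proof}

At the end of \cite{RS1}, Ruzhansky and Sugimoto suggest that \eqref{str} is
necessary, and support this by a heuristic argument for non-negative symbols.
Testing on wave packets confirms it for all symbols.

\begin{thm}
Let $n\geq2$, $m>0$ and $\sigma(x,\xi)\sim|x|^{-1/2}|\xi|^{(m-1)/2}$.
If \eqref{GSP} holds for all solutions of \eqref{eq}, then $\sigma$ satisfies
\eqref{str}.
\end{thm}

\begin{proof}
Fix $\xi_0\neq0$, and put $a=p^m$ and $v=\nabla a(\xi_0)$, a positive
multiple of $\nabla p(\xi_0)$. Choose $h\not\equiv0$ with
$\widehat h\in C_0^\infty(\R^n)$. For small $\varepsilon>0$, let
$u_\varepsilon$ be the solution with data
$\varepsilon^{n/2}e^{ix\cdot\xi_0}h(\varepsilon x)$. The norm of these data
does not depend on $\varepsilon$, so by \eqref{GSP} the functions
\[
W_\varepsilon(s,y)=\varepsilon^{-(n+1)/2}
\abs{(\sigma(X,D)u_\varepsilon)(s/\varepsilon,y/\varepsilon)}
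\]
are bounded in $L^2(\R\times\R^n)$. Substituting $\xi=\xi_0+\varepsilon\eta$,
we find
\[
W_\varepsilon(s,y)=(2\pi)^{-n}\abs{\int
e^{iy\cdot\eta-is(a(\xi_0+\varepsilon\eta)-a(\xi_0))/\varepsilon}
\sigma(y,\xi_0+\varepsilon\eta)\widehat h(\eta)\,d\eta},
\]
which tends to $|\sigma(y,\xi_0)h(y-sv)|$ as $\varepsilon\to0$, for $y\neq0$.
Fatou's lemma and the substitution $y=z+sv$ give
\[
\int_{\R^n}|h(z)|^2\int_\R|\sigma(z+sv,\xi_0)|^2\,ds\,dz<\infty .
\]
So the inner integral is finite for some $z$. On the other hand, by
homogeneity,
\[
|s|\,|\sigma(z+sv,\xi_0)|^2\longrightarrow|\sigma(\pm v,\xi_0)|^2
\qquad(s\to\pm\infty).
\]
Since $1/|s|$ is not integrable at infinity, $\sigma(\pm v,\xi_0)=0$.
Homogeneity in $x$ now yields \eqref{str}.
\end{proof}

\end{document}
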